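\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\BR}{Bollob\'{a}s--Riordan }
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal expansions for the Bollob\'{a}s--Riordan polynomial of composite delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
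We extend the Huggett--Moffatt expansion of the \BR polynomial of a 2-decomposition to all ribbon graphs and all delta-matroids, keeping the orientability variable. For the three-variable polynomial we then remove the requirement that the pieces be disjoint. A composition of delta-matroids along $k$ elements, defined through rank functions, has an expansion with $\sum_j\binom kj2^j(j+1)!$ terms, and none with fewer. The method applies to all multimatroids, and gives an optimal formula for the Tutte polynomial of a linking of two matroids.
\end{abstract}

\maketitle

\section{Introduction}

A 2-decomposition presents a ribbon graph $\hG$ as a template $G$ in which each edge $e$ has been replaced, by means of a 2-sum, with a piece $A_e$. The main theorem of Huggett and Moffatt \cite[Theorem 4 of the arXiv version]{HM} computes the \BR polynomial \cite{BR} of an orientable $\hG$ from such a presentation. Three quantities for each edge are substituted into a polynomial of an enlarged template, and these quantities solve linear equations involving only the corresponding piece. The model for this result is Brylawski's tensor product formula for the Tutte polynomial \cite{Br}. Huggett and Moffatt note that Brylawski's argument has the advantage of applying to matroids. They also leave open the non-orientable case, since their decomposition does not record the fourth variable of the polynomial, which detects orientability.

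Several extensions have appeared since. Ellis-Monaghan and Moffatt \cite{EM} treated the transition polynomial, and hence the two-variable \BR polynomial. Moffatt, Noble and Thompson \cite{MNT} carried that formula over to tight multimatroids. Moffatt and Thompson \cite{MT} obtained formulae for the three-variable \BR polynomial and the Krushkal polynomial of graphs embedded in surfaces and pseudo-surfaces. Thus the formulae for the larger polynomials are confined to embedded graphs, and the matroidal formulae to the transition polynomial. In all of them each piece meets the template in a single edge.

We go further in two steps. First we prove a 2-decomposition formula for every multimatroid, and for a family of polynomials containing all of those just mentioned (Theorem~\ref{th:two}). We obtain expansions of the full four-variable \BR polynomial for all ribbon graphs (Theorem~\ref{th:ribbon}) and for all delta-matroids (Theorem~\ref{th:even}).

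Second, we replace the disjoint union of the pieces by an arbitrary multimatroid, attached to the template along any number $k$ of edges. For matroids this operation is the linking $(M\vee A)/X$, a matroid union followed by contraction of the common part. Our main result, Theorem~\ref{th:main}, gives an expansion in this generality. Its coefficients are again the unique solution of an explicit linear system, and \emph{it has the least possible number of terms}. For the Tutte polynomial of matroids and the three-variable \BR polynomial of delta-matroids, these least numbers are respectively
\[
\sum_{j=0}^k\binom kj\,j!\qquad\text{and}\qquad\sum_{j=0}^k\binom kj\,2^j\,(j+1)!.
\]
No representability, evenness or tightness is assumed.

The first step follows the strategy of \cite{HM}: we sort the states of a piece by their effect on the template. Sorting is not enough for the second step, because the effect can be any multimatroid on the $k$ common edges, and there are doubly exponentially many of these. Instead we write each effect as a linear combination of effects built from nested matroids. This use of nested matroids comes from the theory of valuative invariants, in particular from Derksen and Fink \cite{DF}, Hampe \cite{Ha}, and Eur, Huh and Larson \cite{EHL}. The last step, the inversion of a matrix of closures, is that of Negami's splitting formula for graphs \cite{Ne}. Moffatt \cite{Mo} has given an analogue of Negami's formula for the transition polynomial of ribbon graphs. Those two papers glue graphs or surfaces, which in general is a different operation from ours.

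Section~\ref{sec:prelim} introduces compositions and the polynomials. Section~\ref{sec:tutte} treats the Tutte polynomial and proves the facts about nested matroids that we need. Section~\ref{sec:two} deals with 2-decompositions and orientability, and Section~\ref{sec:general} with the general case. In Section~\ref{sec:bc} we show that if delta-matroids are composed through their feasible sets, rather than their rank functions, then doubly exponentially many terms are unavoidable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multimatroids and their composition}

Let $E$ be a finite collection of disjoint non-empty finite sets, called \emph{classes}. A \emph{subtransversal} consists of at most one element from each class, and a \emph{transversal} of exactly one. We write $\s(E)$ for the set of subtransversals, and $\s(e)$ when there is a single class $e$. For $S,T\in\s(E)$, let $S\sqcup T$ be obtained from $S\cup T$ by discarding both elements in every class that is met twice.

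A \emph{multimatroid} $M$ on $E$ is given by a \emph{nullity function} $n=n_M:\s(E)\to\mathbb Z$ such that adding an element increases $n$ by $0$ or $1$, and such that $f(S)=2n(S)-|S|$ satisfies
\begin{equation}\label{eq:super}
f(S\cap T)+f(S\sqcup T)\geq f(S)+f(T).
\end{equation}
We allow $n(\emptyset)\neq0$. Such an additive constant only multiplies our polynomials by a monomial.

Two special cases of \eqref{eq:super} are that $n$ is supermodular on the subsets of each transversal, and that for a class $e$ missed by $S$ the set
\[
\sigma_e(S)=\{x\in e: n(S\cup x)>n(S)\}
\]
has at most one element. These are Bouchet's axioms \cite{Bo} for the rank function $|S|-n(S)+n(\emptyset)$.

Conversely they imply \eqref{eq:super} (compare \cite{HK}). Suppose that $S$ and $T$ contain different elements $x_i$ and $y_i$ of exactly $l$ classes, and put $U=S\sqcup T$. Supermodularity gives
\[
n(S)+n(T)\leq n(S\cap T)+n(U)+\bigl[n(U\cup\{x_1,\dots,x_l\})+n(U\cup\{y_1,\dots,y_l\})-2n(U)\bigr].
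\]
Add the $x_i$ in increasing order and the $y_i$ in decreasing order. The increments due to $x_i$ and $y_i$ are at most their increments at $U\cup\{x_1,\dots,x_{i-1},y_{i+1},\dots,y_l\}$, whose sum is at most one. So the bracket is at most $l$, which is \eqref{eq:super}.

By supermodularity, $S\subseteq S'$ implies $\sigma_e(S)\subseteq\sigma_e(S')$.

\begin{definition}
Let $M$ and $A$ be multimatroids on $E$ and $E'$ which share the classes in $X=E\cap E'$ and are otherwise disjoint. Their \emph{composition} $M\circ A$ is defined, for $S\in\s(E\setminus X)$ and $S'\in\s(E'\setminus X)$, by
\begin{equation}\label{eq:comp}
n_{M\circ A}(S\cup S')=\max_{U\in\s(X)}\bigl(n_M(S\cup U)+n_A(S'\cup U)-|U|\bigr).
\end{equation}
If $A$ is a direct sum of multimatroids $A_e$, $e\in X$, where $A_e$ shares only the class $e$ with $M$, then we call $(M,\{A_e\}_{e\in X})$ a \emph{2-decomposition} of $\hM=M\circ A$.
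\end{definition}

The composition is a multimatroid. Its increments are clearly $0$ or $1$. Also $f_{M\circ A}(S\cup S')$ is the maximum of $f_M(S\cup U)+f_A(S'\cup U)$, so \eqref{eq:super} follows by applying $\cap$ and $\sqcup$ to two maximising sets $U$. When $X=\{e\}$ we obtain the \emph{2-sum}
\begin{equation}\label{eq:twosum}
n_{M\circ A}(S\cup S')=n_M(S)+n_A(S')+|\sigma_e(S)\cap\sigma_e(S')|,
\end{equation}
which for tight multimatroids is the 2-sum of \cite{MNT}. Since maxima commute, the pieces of a 2-decomposition can be attached one at a time, in any order.

\subsection{Matroids, delta-matroids and ribbon graphs}\label{ss:examples}

A matroid is a multimatroid whose classes are singletons, with $n(\emptyset)=0$. By the rank formula for matroid union, \eqref{eq:comp} is then the nullity of $S\cup S'\cup X$ in $M\vee A$. Thus, up to its additive constant, $M\circ A$ is the \emph{linking} $(M\vee A)/X$; see, for example, \cite{Na}.

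A \emph{delta-matroid} on a set $E$ is a non-empty family of \emph{feasible} subsets such that, whenever $F,F'$ are feasible and $x\in F\triangle F'$, some $F\triangle\{x,y\}$ with $y\in F\triangle F'$ is feasible. Regard each $e\in E$ as a class $\{e^-,e^+\}$, and for disjoint $B,C\subseteq E$ put
\[
n(B^+\cup C^-)=\min_{F\text{ feasible}}\bigl(|B\setminus F|+|C\cap F|\bigr).
\]
This identifies delta-matroids with the multimatroids that have classes of size two and $n(\emptyset)=0$ \cite{Bo}. By \eqref{eq:twosum}, the feasible sets of a 2-sum are the sets $(F\cup F')\setminus e$ with $F,F'$ feasible in the two summands and $e$ in exactly one of them, provided that such a pair exists.

Now let $G$ be a ribbon graph, orientable or not. The four corners of an edge $e$ can be paired along its ends, along its sides, or diagonally. Call these pairings $e^-,e^+,e^\times$, and regard them as a class. Given a subtransversal $S$, take the parts of the vertex boundaries lying outside the edges. At each edge met by $S$ join the corners as prescribed, and at each other edge join all four corners to one new point. Let $n_G(S)$ be the number of components of the result. Up to an additive constant, this is Bouchet's Eulerian multimatroid \cite{Bo} of the medial graph.

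Write $B^\pm=B^+\cup(E\setminus B)^-$. If $\kappa(B)$ and $\partial(B)$ count the connected components and the boundary components of the spanning subgraph with edge set $B$, then
\[
n_G((E\setminus B)^-)=\kappa(B),\qquad n_G(B^\pm)=\partial(B).
\]
Dually, $n_G(B^+)$ is the number of components of $G^*\setminus B$.

The 2-sum of ribbon graphs $G$ and $A$ along $e$, where $e$ is not a loop of $A$, identifies the ends of the two copies of $e$ and removes both ribbons \cite{HM}. This identifies the corners, and hence the two copies of the class $e$. Fix $S$ missing $e$, and make no joins at $e$. The corners of $e$ are then the only points of odd degree. So either they lie in one component, and $\sigma_e(S)=\emptyset$, or the components induce a pairing $x$, and $\sigma_e(S)=\{x\}$. There are $n_G(S)-1$ other components. After gluing, two components pass through the corners if both sides induce the same pairing, and one does otherwise. The nullity function of the ribbon graph 2-sum is therefore \eqref{eq:twosum} minus one. For a 2-decomposition of a ribbon graph $\hG$ with template $G$ we get
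\begin{equation}\label{eq:shift}
n_{\hG}=n_{G\circ\bigoplus_eA_e}-|E(G)|.
\end{equation}

\subsection{The polynomials}\label{ss:polys}

Fix a finite poset $P$, a field $\F$, and parameters $t_p\in\F\setminus\{0,1\}$ for $p\in P$. They may be indeterminates. A \emph{state} of $E$ is a family $S=(S_p)_{p\in P}$ of subtransversals with $S_p\subseteq S_q$ whenever $p\leq q$. The set $\s_P(E)$ of states is the product of the sets $\s_P(e)$. Given \emph{weights} $w_e$, which are functions from $\s_P(e)$ to a commutative $\F$-algebra, put
\[
Q(M;w)=\sum_{S\in\s_P(E)}\wt(S),\qquad \wt(S)=w(S)\prod_{p\in P}t_p^{\,n(S_p)},\qquad w(S)=\prod_e w_e(S\cap e).
\]
We also use $w(S)$ and $\wt(S)$ for a state of a subset of the classes, taking the product over that subset. A composition inherits the weights of its classes, and we often omit $w$. For matroids and a chain $P$, this is a weighted form of Wakefield's chain Tutte polynomial \cite{Wa}.

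If $P$ is a point then $Q$ includes the transition polynomial of \cite{BH,MNT}. For a matroid, the weights $w_e(\emptyset)=1$, $w_e(e)=b$ give the Tutte polynomial in the form
\[
Z(M;t,b)=\sum_{B\subseteq E}b^{|B|}t^{n(B)}=b^{r(M)}T(M;1+1/b,1+bt).
\]

The multivariate \BR polynomial of a ribbon graph or a delta-matroid is
\[
Z(M;a,\vx,c,d)=\sum_{B\subseteq E}a^{n((E\setminus B)^-)}\Bigl(\prod_{e\in B}x_e\Bigr)c^{n(B^\pm)}d^{o(B)},\qquad d^2=d.
\]
For a ribbon graph, $o(B)=0$ if the spanning subgraph on $B$ is orientable. For a delta-matroid, $o(B)=0$ if the restriction to $B$ is \emph{even}, meaning that the sizes of its feasible sets have the same parity. Otherwise $o(B)=1$. Up to a prefactor, the polynomial $R(\alpha,\beta,\gamma,\delta)$ of \cite{BR}, and its extension to delta-matroids in \cite{CMNR}, are obtained by setting
\[
a=(\alpha-1)\beta\gamma^2,\qquad x_e=\beta\gamma,\qquad c=\gamma^{-1},\qquad d=\delta.
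\]
We omit $d$ when $d=1$, and write $b$ for $\vx$ when every $x_e=b$.

The polynomial $Z(M;a,\vx,c)$ is $Q$ for $P=\{1<2\}$ and $(t_1,t_2)=(a,c)$, the non-zero weights being
\begin{equation}\label{eq:brweights}
w_e(e^-,e^-)=1,\qquad w_e(\emptyset,e^+)=x_e.
\end{equation}
Likewise, the states $((E\setminus B)^-,B^+,B^\pm)$ for $P=\{1<3,\ 2<3\}$ give the Krushkal polynomial \cite{Kr} of a cellularly embedded graph, after a change of variables.

\section{The Tutte polynomial}\label{sec:tutte}

\subsection{Nested matroids}

Let $t\in\F\setminus\{0,1\}$ and let $Y$ be a set of size $j$. For matroids $K,L$ on $Y$ put
\[
\nu(K,L)=\max_{U\subseteq Y}\bigl(n_K(U)+n_L(U)-|U|\bigr).
\]
Given a chain $\cC$ of subsets of $Y$ containing $\emptyset$, and integers $r(C)\geq0$ with $r(\emptyset)=0$, the formula
\begin{equation}\label{eq:nested}
n_K(U)=\max_{C\in\cC}\bigl(|U\cap C|-r(C)\bigr)
\end{equation}
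defines a \emph{nested} matroid. These are exactly the matroids whose cyclic flats form a chain. We use two known facts about them (see \cite{Ha}). They are transversal, and hence representable over $\mathbb Q$. Also, the set $\cN(Y)$ of coloop-free nested matroids on $Y$ has size $j!$, since their duals, the loop-free ones, are counted rank by rank by the Eulerian numbers.

We have $n_L(U)-|U\setminus C|\leq n_L(C)$, with equality at $U=C$. So for $K$ as in \eqref{eq:nested},
\begin{equation}\label{eq:nupair}
\nu(K,L)=\max_{C\in\cC}\bigl(n_L(C)-r(C)\bigr).
\end{equation}
The next lemma is closely related to the basis and duality theorems of \cite{DF,Ha,EHL}. We prove it directly.

\begin{lemma}\label{lem:basis}
In the matrix $(t^{\nu(K,L)})$, indexed by all matroids on $Y$, the rows of the nested matroids form a basis of the row space.
\end{lemma}

\begin{proof}
\emph{Spanning.} For a chain $\cC$ of subsets of $Y$, possibly empty, put $\omega(\cC)=\sum_{\cD\supseteq\cC}(-1)^{|\cD\setminus\cC|}$, summed over chains $\cD$. Given $K$, let $K_\cC$ be the nested matroid defined by $\cC\cup\{\emptyset\}$ and the rank function of $K$. We claim that
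\begin{equation}\label{eq:span}
t^{\nu(K,L)}=\sum_\cC\omega(\cC)\,t^{\nu(K_\cC,L)}\qquad\text{for all }L.
\end{equation}
Put $h(U)=n_K(U)+n_L(U)-|U|$, fix an integer $s\geq0$, and let $\cU=\{U:h(U)>s\}$. By \eqref{eq:nupair}, $\nu(K_\cC,L)\leq s$ if and only if $\cC$ avoids $\cU$. Now
\[
\sum_{\cC\cap\,\cU=\emptyset}\omega(\cC)=\sum_\cD(-1)^{|\cD|}\sum_{\cC\subseteq\cD\setminus\cU}(-1)^{|\cC|}=\sum_{\cD\subseteq\,\cU}(-1)^{|\cD|}.
\]
This is one minus the Euler characteristic of the order complex of $\cU$, so it is $1$ when $\cU$ is empty. Otherwise let $V$ maximise $h$. Supermodularity gives $h(U\cap V)\geq h(U)$, so $U\mapsto U\cap V$ is an order-preserving map of $\cU$ to itself. As $U\supseteq U\cap V\subseteq V$, the order complex is contractible, and the sum is $0$.

Hence the total weight of the chains with $\nu(K_\cC,L)\leq s$ is $1$ if $\nu(K,L)\leq s$, and $0$ otherwise. Taking differences in $s$ proves \eqref{eq:span}.

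\emph{Independence.} For $\xi,\varepsilon\in\{0,1\}^j$ put $s_i=\sum_{l\leq i}(\xi_l-\varepsilon_l)$ and $J_j(\xi,\varepsilon)=t^{\max(s_0,\dots,s_j)}$. Grouping the rows by $\xi_j=0,1$ and the columns by $\varepsilon_j=1,0$ gives
\[
J_j=\begin{pmatrix}J_{j-1}&J_{j-1}\\ J_{j-1}&J_{j-1}+(t-1)H\end{pmatrix}.
\]
Here the entry of $H$ at $\xi,\varepsilon\in\{0,1\}^{j-1}$ is $t^{s_{j-1}}$ if $s_{j-1}=\max(s_0,\dots,s_{j-1})$, and is $0$ otherwise. The condition says that each terminal segment of $\xi$ has sum at least that of the same segment of $\varepsilon$. This relation is a partial order, so $H$ is unitriangular. By induction $J_j$ is invertible.

Suppose that $\sum_K\lambda_Kt^{\nu(K,L)}=0$ for all $L$, where $K$ runs over the nested matroids and some $\lambda_K\neq0$. Choose $K_0$ with $\lambda_{K_0}\neq0$ whose nullity function is pointwise maximal, and extend a defining chain $\cC$ of $K_0$ to a maximal chain $Y_0\subset\dots\subset Y_j$. Let $\xi(K)$ list the increments of $n_K$ along it. Let $L_\varepsilon$ be the nested matroid with $r(Y_i)=\varepsilon_1+\dots+\varepsilon_i$.

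By \eqref{eq:nupair}, $t^{\nu(K,L_\varepsilon)}=J_j(\xi(K),\varepsilon)$. Since $J_j$ is invertible, the $\lambda_K$ with $\xi(K)=\xi(K_0)$ sum to zero. But for each such $K$, each $C\in\cC$ and each $U$, with $r$ now defining $K_0$,
\[
n_K(U)\geq n_K(C)-|C\setminus U|=n_{K_0}(C)-|C\setminus U|\geq|U\cap C|-r(C).
\]
So $n_K\geq n_{K_0}$. By maximality the sum is $\lambda_{K_0}$, a contradiction.
\end{proof}

Section~\ref{sec:general} needs a variant of this lemma. Let $K^U$ be the matroid with nullity function $W\mapsto n_K(W\cap U)$, in which the elements outside $U$ are coloops. Then
\[
\nu(K^U,L)=\max_{W\subseteq U}\bigl(n_K(W)+n_L(W)-|W|\bigr)=\nu(K,L^U).
\]
Define the symmetric function
\[
\phi_t(K,L)=\sum_{U\subseteq Y}(-1)^{|Y\setminus U|}\,t^{\nu(K^U,L)}.
\]

\begin{lemma}\label{lem:phi}
The matrix $(\phi_t(K,K'))_{K,K'\in\cN(Y)}$ is invertible. There are scalars $u_K(L)$ such that, for all matroids $L,L'$ on $Y$,
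\[
\phi_t(L,L')=\sum_{K,K'\in\cN(Y)}u_K(L)\,\phi_t(K,K')\,u_{K'}(L'),
\]
with $u_K(L)=0$ if $L$ has a coloop, and $u_K(L)=\delta_{KL}$ if $L\in\cN(Y)$.
\end{lemma}

\begin{proof}
If $x$ is a coloop of $K$ then $K^U=K^{U\setminus x}$, so the row $\phi_t(K,\cdot)$ vanishes. Applying \eqref{eq:span} with each $L^U$ in place of $L$ now shows that the rows indexed by $\cN(Y)$ span the row space of $\phi_t$. For $K\in\cN(Y)$ and $U\neq Y$, the matroid $K^U$ is nested and has a coloop. So these rows are independent, by Lemma~\ref{lem:basis}.

Let $u_K(L)$ be the coordinates of the row of $L$ in this basis. The formula follows by symmetry. It shows that the principal submatrix has the same rank as the whole matrix, namely $|\cN(Y)|$.
\end{proof}

\subsection{An expansion for a linking}

\begin{theorem}\label{th:tutte}
Let $M$ and $A$ be matroids whose ground sets meet in $X$. Then
\[
Z(M\circ A;t,b)=\sum_K\eta_K\,Z(M\circ K;t,b),
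\]
where $\eta$ is the unique solution of the equations $\sum_Lt^{\nu(K,L)}\eta_L=Z(A\circ K;t,b)$. Here $K$ and $L$ range over the nested matroids on $X$.
\end{theorem}

\begin{proof}
Extend $t^{\nu}$ to a bilinear form on formal combinations of matroids on $X$. For a set $B$ of elements of $M$ outside $X$, let $M_B$ be the matroid on $X$ with nullity function $U\mapsto n_M(B\cup U)-n_M(B)$. Put $v_M=\sum_Bb^{|B|}t^{n_M(B)}M_B$. By \eqref{eq:comp}, $Z(M\circ A)$ is the value of the form at $(v_M,v_A)$, and $Z(M\circ K)$ is its value at $(v_M,K)$. By Lemma~\ref{lem:basis}, the nested matroids are a basis modulo the radical. The equations say precisely that $v_A$ is congruent to $\sum_K\eta_KK$.
\end{proof}

\section{The \BR polynomial I: 2-decompositions}\label{sec:two}

\subsection{An expansion for multimatroids}

Let $(M,\{A_e\}_{e\in X})$ be a 2-decomposition of $\hM$. For $\tau\in\s_P(e)$, let $Q^\tau(A_e)$ be the value of $Q(A_e)$ when the weight at $e$ is $1$ on $\tau$ and $0$ on every other state. These polynomials take the place of the deletion and contraction in Brylawski's formula.

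\begin{theorem}\label{th:two}
For each $e\in X$ the system
\begin{equation}\label{eq:system}
\sum_{\sigma\in\s_P(e)}\Bigl(\prod_{p\in P}t_p^{\,|\sigma_p\cap\tau_p|}\Bigr)\eta_e(\sigma)=Q^\tau(A_e),\qquad\tau\in\s_P(e),
\end{equation}
has a unique solution, and $Q(\hM)=Q(M;\eta)$. Classes of $M$ outside $X$ keep their weights.
\end{theorem}

\begin{proof}
We may attach one piece at a time, so let $X=\{e\}$. A state $S'$ of the other classes of $A_e$ has a \emph{type} $(\sigma_e(S'_p))_p$, which lies in $\s_P(e)$ because $\sigma_e$ is increasing. Let $\eta_e(\sigma)$ be the sum of $\wt(S')$ over the states of type $\sigma$. This solves \eqref{eq:system}, by the definition of $\sigma_e$. By \eqref{eq:twosum},
\[
n_{\hM}(S_p\cup S'_p)=n_M\bigl(S_p\cup\sigma_e(S'_p)\bigr)+n_{A_e}(S'_p),
\]
and summing over states gives $Q(\hM)=Q(M;\eta)$.

For uniqueness we use Lindstr\"om's factorisation \cite{Li}. Order the states by inclusion in each coordinate, and write $\rho_{<p}=\bigcup_{q<p}\rho_q$. Then
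\[
\prod_pt_p^{\,|\sigma_p\cap\tau_p|}=\sum_{\rho\leq\sigma,\ \rho\leq\tau}\lambda(\rho),\qquad\lambda(\rho)=\prod_pt_p^{\,|\rho_{<p}|}(t_p-1)^{|\rho_p\setminus\rho_{<p}|}.
\]
To see this, expand $\prod(1+(t_p-1))$ over the up-set $\{p:\sigma_p\cap\tau_p\neq\emptyset\}$, and group the subsets of indices by the up-set they generate. So the matrix of \eqref{eq:system} is $\zeta^{\mathsf T}\operatorname{diag}(\lambda)\,\zeta$, where $\zeta$ is the unitriangular zeta matrix of $\s_P(e)$. No $\lambda(\rho)$ vanishes.
\end{proof}

\begin{example}
Take $P=\{1<2\}$, $(t_1,t_2)=(a,c)$ and the weights \eqref{eq:brweights}. For $x\in e$ the solution is
\[
\eta_e(x,x)=\frac{Q^{(x,x)}-Q^{(\emptyset,x)}}{c(a-1)},\qquad
\eta_e(\emptyset,x)=\frac{Q^{(\emptyset,x)}-Q^{(\emptyset,\emptyset)}}{c-1}-\eta_e(x,x),
\]
and the values of $\eta_e$ sum to $Q^{(\emptyset,\emptyset)}$. If $A_e$ is an orientable ribbon graph in which $e$ is not a loop, then only $\eta_e(\emptyset,e^+)$, $\eta_e(e^-,e^-)$ and $\eta_e(\emptyset,e^-)$ can be non-zero. They are the quantities $p_e$, $q_e$ and $r_e$ in the main theorem of \cite{HM}.
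\end{example}

\subsection{Non-orientable ribbon graphs}

Orientability can be expressed by adding one element to the poset. The argument uses the standard relation between circuit partitions with weight $2$ and Eulerian orientations \cite{LV}.

\begin{lemma}\label{lem:orient}
Let $B$ be a set of edges of a ribbon graph $G$, and let $\chi(T)$ be the number of diagonal pairings in a transversal $T$. Then, summing over transversals,
\[
2^{-|B|}\sum_{T\supseteq(E\setminus B)^-}(-1)^{\chi(T)}\,2^{n_G(T)}=
\begin{cases}2^{\kappa(B)}&\text{if }o(B)=0,\\ 0&\text{if }o(B)=1.\end{cases}
\]
\end{lemma}

\begin{proof}
Deleting the other edges, we may assume that $B=E$. The number $2^{n_G(T)}$ counts the ways of directing the closed curves determined by $T$. Exchange the summations, so that we first direct all the arcs and circles of the vertex boundaries outside the edges.

An edge $e$ admits no consistent pairing unless exactly two of its corners are incoming. In that case two pairings are consistent, the excluded one being that which joins the incoming corners. The pairings $e^-,e^+,e^\times$ carry weights $\frac12,\frac12,-\frac12$. So $e$ contributes the factor $1$ if both $e^-$ and $e^+$ are consistent, and $0$ otherwise.

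Consistency with every $e^-$ says that the directions orient the vertex discs. Consistency with every $e^+$ then says that these orientations extend across the ribbons. The sum therefore counts the orientations of the surface.
\end{proof}

Take $P=\{1<2,\ 1<3\}$, $\F=\mathbb Q(a,c)$ and $(t_1,t_2,t_3)=(a/2,c,2)$. Let the non-zero weights be
\begin{equation}\label{eq:vweights}
\begin{gathered}
w_e(e^-,e^-,e^-)=1,\qquad w_e(\emptyset,e^+,\emptyset)=d\,x_e,\\
w_e(\emptyset,e^+,e^-)=w_e(\emptyset,e^+,e^+)=-w_e(\emptyset,e^+,e^\times)=\tfrac12(1-d)\,x_e.
\end{gathered}
\end{equation}
Then $Q(G;w)=Z(G;a,\vx,c,d)$ for every ribbon graph $G$. Since $d^2=d$, it suffices to check this at $d=1$, where $S_3=S_1$, and at $d=0$, where it is Lemma~\ref{lem:orient}. Theorem~\ref{th:two} and \eqref{eq:shift} now settle the case left open in \cite{HM}.

\begin{theorem}\label{th:ribbon}
Let $\hG$ be a ribbon graph with template $G$ and pieces $A_e$, none of which need be orientable. With the poset and parameters above, and the weights \eqref{eq:vweights} on the pieces,
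\[
Z(\hG;a,\vx,c,d)=(ac)^{-|E(G)|}\,Q(G;\eta),
\]
where $\eta_e$ is the unique solution of \eqref{eq:system}. \qed
\end{theorem}

\begin{example}
Let $G$ be an untwisted loop $e$, and let $A_e$ be a non-orientable 2-cycle whose other edge has weight $b$. Then $G$ and $A_e\setminus e$ are orientable, but $\hG$ is a M\"obius band. On the states
\[
(e^-,e^-,e^-),\quad(\emptyset,e^\times,\emptyset),\quad(\emptyset,e^\times,e^-),\quad(\emptyset,e^\times,e^\times),\quad(\emptyset,e^\times,e^+)
\]
the function $\eta_e/ac$ takes the values $1,\ db,\ b',\ b',\ -b'$, where $b'=(1-d)b/2$. It vanishes elsewhere. The corresponding monomials of $G$ are $ac,\ ac,\ ac,\ ac,\ 2ac$. The theorem gives $Z(\hG)=ac(1+bd)$, in agreement with the definition.
\end{example}

\subsection{Evenness in delta-matroids}

A general delta-matroid has no surface to orient, so we record parities instead. For $C\subseteq B$, the number $n(C^\pm)-n((E\setminus B)^-)$ is the least value of $|C\triangle F|$ over feasible sets $F$ of the restriction to $B$. Hence $o(B)=0$ if and only if $n(C^\pm)+|C|$ has constant parity for $C\subseteq B$.

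A \emph{parity state} of a class $e$ is a triple $(\tau_1,\tau_2,R)$, where $\tau_1\subseteq\tau_2$ lie in $\s(e)$ and $R$ is a non-empty subset of $\s(e)\times\mathbb Z_2$. A choice of a parity state at every class gives subtransversals $S_1\subseteq S_2$ and sets $R_e$. Put $o=0$ if $n(\bigcup_e\rho_e)+\sum_e\varepsilon_e$ is constant modulo $2$ as each $(\rho_e,\varepsilon_e)$ runs through $R_e$, and put $o=1$ otherwise. For weights $w_e$ on parity states, let
\[
\widetilde Q(M;w)=\sum_Sw(S)\,a^{n(S_1)}c^{n(S_2)}d^{\,o},
\]
summed over all such choices $S$. We recover $Z(M;a,\vx,c,d)$ by taking the non-zero weights to be
\[
w_e\bigl(e^-,e^-,\{(e^-,0)\}\bigr)=1,\qquad w_e\bigl(\emptyset,e^+,\{(e^-,0),(e^+,1)\}\bigr)=x_e.
\]

Define $\widetilde Q^\tau(A_e)$ by fixing the parity state $\tau$ at $e$, as before. For $\sigma=(\sigma_1,\sigma_2,R)$ and $\tau=(\tau_1,\tau_2,R')$ put
\[
\widetilde\Gamma_{\sigma\tau}=a^{|\sigma_1\cap\tau_1|}c^{|\sigma_2\cap\tau_2|}d^{\,o},
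\]
where $o=0$ if $|\rho\cap\rho'|+\varepsilon+\varepsilon'$ is constant modulo $2$ for $(\rho,\varepsilon)\in R$ and $(\rho',\varepsilon')\in R'$, and $o=1$ otherwise.

\begin{theorem}\label{th:even}
Let $(M,\{A_e\}_{e\in X})$ be a 2-decomposition of a delta-matroid $\hM$, with the weights above. Each system $\sum_\sigma\widetilde\Gamma_{\tau\sigma}\eta_e(\sigma)=\widetilde Q^\tau(A_e)$ has a solution, and for any choice of solutions
\[
Z(\hM;a,\vx,c,d)=\widetilde Q(M;\eta).
\]
\end{theorem}

\begin{proof}
It suffices to prove $\widetilde Q(M\circ A)=\widetilde Q(M;\eta)$ for a single 2-sum along $e$, with arbitrary weights. To a choice $S$ of parity states at the classes $g\neq e$ of $A$, assign the type $(\sigma_e(S_1),\sigma_e(S_2),R)$. Here $R$ consists of the pairs
\[
\Bigl(\sigma_e(U),\ n_A(U)+\sum_g\varepsilon_g\Bigr),\qquad U=\bigcup_g\rho_g,\quad(\rho_g,\varepsilon_g)\in R_g.
\]
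Let $v_A(\sigma)$ be the sum of $w(S)a^{n(S_1)}c^{n(S_2)}$ over the choices of type $\sigma$, and define $v_M$ in the same way. The definition of $\sigma_e$ and \eqref{eq:twosum} give
\[
\widetilde Q^\tau(A)=(\widetilde\Gamma v_A)_\tau,\qquad
\widetilde Q(M;\eta)=v_M^{\mathsf T}\widetilde\Gamma\eta_e,\qquad
\widetilde Q(M\circ A)=v_M^{\mathsf T}\widetilde\Gamma v_A.
\]
So $v_A$ is a solution, and every solution gives the stated identity.
\end{proof}

\section{The \BR polynomial II: arbitrary compositions}\label{sec:general}

We return to a general poset $P$, and now allow $M$ and $A$ to be any multimatroids sharing the classes $X$.

\subsection{Decomposing the profiles}

The \emph{profile} of a state $S$ of $E\setminus X$ in $M$ is the family $m^S=(m^S_p)_{p\in P}$ of multimatroids on $X$ with nullity functions
\[
m^S_p(U)=n_M(S_p\cup U)-n_M(S_p).
\]
For two profiles $m,m'$ put
\[
h_p(U)=m_p(U)+m'_p(U)-|U|,\qquad\langle m,m'\rangle=\prod_pt_p^{\,\max h_p}.
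\]
By \eqref{eq:comp},
\begin{equation}\label{eq:bilinear}
Q(M\circ A)=\sum_{S,S'}\wt(S)\wt(S')\,\langle m^S,m^{S'}\rangle.
\end{equation}
Applying \eqref{eq:super} to $S_p\cup U$ and $S_q\cup V$, for each of the two profiles, we obtain
\begin{equation}\label{eq:cross}
h_p(U\cap V)+h_q(U\sqcup V)\geq h_p(U)+h_q(V)\qquad\text{whenever }p\leq q.
\end{equation}

For $C\subseteq U$ in $\s(X)$, write $[C,U]$ for the interval between them. Let $m_p[C,U]$ be the matroid on $U\setminus C$ with nullity function $W\mapsto m_p(C\cup W)-m_p(C)$. Put
\begin{equation}\label{eq:psi}
\psi_p(C,U)=\sum_{W\in[C,U]}(-1)^{|U\setminus W|}\,t_p^{\,\max_{[C,W]}h_p}
=t_p^{\,h_p(C)}\,\phi_{t_p}\bigl(m_p[C,U],m'_p[C,U]\bigr).
\end{equation}
For a state $T$ we again write $T_{<p}=\bigcup_{q<p}T_q$. The following lemma reduces the pairing of profiles to pairings of ordinary matroids.

\begin{lemma}\label{lem:expand}
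For any two profiles,
\[
\langle m,m'\rangle=\sum_{T\in\s_P(X)}\ \prod_{p\in P}\psi_p(T_{<p},T_p).
\]
\end{lemma}

\begin{proof}
Call $U$ \emph{$p$-rigid} if $h_p(W)<h_p(U)$ for all $W\subsetneq U$. We make five observations.

(i) \emph{Let $\cU$ be $\s(X)$ or an interval, and let $V$ maximise $h_p$ on $\cU$. Then $h_p(U\cap V)\geq h_p(U)$ for all $U\in\cU$. In particular $V$ contains every $p$-rigid member of $\cU$.} This is \eqref{eq:cross} with $q=p$, since $U\sqcup V\in\cU$.

(ii) \emph{A $p$-rigid set $U$ is $q$-rigid for all $q\geq p$.} Apply \eqref{eq:cross} with $V\subsetneq U$.

(iii) \emph{A union $C$ of $p$-rigid sets is a $p$-rigid subtransversal.} By (i), $C$ lies in a maximiser of $h_p$ on $\s(X)$, so it is a subtransversal. By (i) again, it is the only maximiser on $[\emptyset,C]$.

(iv) \emph{If $C$ is $p$-rigid and $\psi_p(C,U)\neq0$, then $U$ is $p$-rigid.} Let $V$ maximise $h_p$ on $[\emptyset,U]$. By (i), $V\supseteq C$, and for $W\in[C,U]$ the maximum of $h_p$ on $[C,W]$ equals its maximum on $[C,W\cap V]$. If there were an $x\in U\setminus V$, the terms for $W$ and $W\triangle x$ in \eqref{eq:psi} would cancel. So $V=U$.

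(v) \emph{If $C$ is $p$-rigid, then $t_p^{\,\max h_p}=\sum_{U\supseteq C}\psi_p(C,U)$.} Let $V$ maximise $h_p$ on $\s(X)$. By (i) and (iv), $V$ contains $C$ and only sets $U\subseteq V$ contribute. Now use M\"obius inversion on $[C,V]$.

We prove the formula for each down-set $I$ of $P$, by induction on $|I|$, together with the assertion that in a non-zero term each $T_q$ is $q$-rigid. The case $I=\emptyset$ is trivial. Let $p$ be minimal in $P\setminus I$. In a non-zero term for $I$, the set $T_{<p}$ is a $p$-rigid subtransversal, by (ii) and (iii). Multiply this term by the identity (v) with $C=T_{<p}$. This produces exactly the terms for the extensions of $T$ to $I\cup\{p\}$. The zero terms for $I$ extend only to zero terms. Finally, (iv) gives the assertion for $T_p$.
\end{proof}

\subsection{The standard profiles}

An \emph{index} $\alpha=(T,(K_p)_{p\in P})$ consists of a state $T\in\s_P(X)$ and a matroid $K_p\in\cN(T_p\setminus T_{<p})$ for each $p$. The number of indices is
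\[
N_P(X)=\sum_{T\in\s_P(X)}\ \prod_{p\in P}|T_p\setminus T_{<p}|!\,.
\]
To $\alpha$ we attach the functions
\[
m^\alpha_p(U)=|U\cap T_{<p}|+n_{K_p}\bigl(U\cap(T_p\setminus T_{<p})\bigr),\qquad U\in\s(X).
\]

\begin{lemma}\label{lem:realise}
Each $m^\alpha$ is the profile of a state $S^\alpha$ in a multimatroid $W_\alpha$ whose nullity function vanishes on $\s(X)$. If all classes of $X$ have the same size, then all classes of $W_\alpha$ can be taken to have that size.
\end{lemma}

\begin{proof}
Let $L_p\subseteq\mathbb Q^{T_p}$ be the direct sum of $\mathbb Q^{T_{<p}}$ and the kernel of a rational matrix representing $K_p$. Then
\[
m^\alpha_p(U)=\dim\{v\in L_p:\supp v\subseteq U\},
\]
and $L_q\subseteq L_p$ for $q\leq p$. Adjoin to $X$ a disjoint copy $X'$, using primes for copies of elements, sets and vectors. For each $p$ and each vector $v$ in a basis of $L_p$, adjoin also a class of any size with one marked element $y_{p,v}$. Identifying elements with unit vectors, let $L$ be the span of the vectors $v+v'+y_{p,v}$. Define $W_\alpha$ by
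\[
n(U)=\dim\{z\in L:\supp z\subseteq U\}.
\]

On each transversal this is the nullity function of a matroid. An element $x$ of a class of $X$ can increase $n(U)$ only if $x'\in U$, and $x'$ can do so only if $x\in U$. In the remaining classes only the marked element can increase $n$. So at most one element of each class increases $n(U)$, and $W_\alpha$ is a multimatroid. Every non-zero vector of $L$ involves a marked element, so $n$ vanishes on $\s(X)$.

Put $S^\alpha_p=T_p'\cup\{y_{q,v}:q\leq p\}$, and let $U\in\s(X)$. A vector of $L$ is supported in $S^\alpha_p\cup U$ exactly when it uses only generators with $q\leq p$ and its $X$-component is supported in $U$. The $X$-components of these generators span $L_p$. Hence $n(S^\alpha_p\cup U)-n(S^\alpha_p)=m^\alpha_p(U)$.
\end{proof}

\subsection{The general expansion}

Define $\Gamma_{\alpha\beta}=\langle m^\alpha,m^\beta\rangle$. This is an explicit monomial in the $t_p$, independent of $M$ and $A$. Define the \emph{closure} of $M$ by $\alpha$ to be
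\[
Q^\alpha(M)=\sum_{S\in\s_P(E\setminus X)}\wt(S)\,\langle m^S,m^\alpha\rangle
=\sum_{S\in\s_P(E\setminus X)}w(S)\prod_pt_p^{\,n_{M\circ m_p^\alpha}(S_p)}.
\]
Up to a monomial, it is $Q(M\circ W_\alpha)$, with the weights on $W_\alpha$ selecting the single state $S^\alpha$.

\begin{theorem}\label{th:main}
Let $P$ be a finite poset, let $t_p\in\F\setminus\{0,1\}$ for $p\in P$, and let $X$ be a set of classes. For all weighted multimatroids $M$ and $A$ sharing the classes $X$,
\[
Q(M\circ A)=\sum_\alpha\eta_\alpha\,Q^\alpha(M),
\]
where $\eta$ is the unique solution of the equations
\[
\sum_\beta\Gamma_{\alpha\beta}\,\eta_\beta=Q^\alpha(A).
\]
The number of terms is least possible. That is, if $\F$-valued functions $F_i,G_i$ satisfy $Q(M\circ A)=\sum_{i=1}^sF_i(M)G_i(A)$ for all such $M$ and $A$ with weights in $\F$, then $s\geq N_P(X)$.
\end{theorem}

\begin{proof}
For a profile $m$ and an index $\beta=(T,(K_p))$, use Lemma~\ref{lem:phi} to define
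\[
u_\beta(m)=\prod_pt_p^{\,m_p(T_{<p})-|T_{<p}|}\;u_{K_p}\bigl(m_p[T_{<p},T_p]\bigr).
\]
Let $\Phi$ be the block diagonal matrix with one block for each state $T$, whose entries in that block are $\prod_pt_p^{\,|T_{<p}|}\phi_{t_p}(K_p,K'_p)$. Each block is a non-zero multiple of a Kronecker product of invertible matrices, so $\Phi$ is invertible. Lemmas~\ref{lem:phi} and~\ref{lem:expand}, with \eqref{eq:psi}, give
\begin{equation}\label{eq:factor}
\langle m,m'\rangle=u(m)^{\mathsf T}\,\Phi\,u(m').
\end{equation}

We claim that the matrix $\Lambda_{\alpha\beta}=u_\beta(m^\alpha)$ is invertible. Let $\alpha$ have state $T$ and let $\beta$ have state $\bar T$. An element outside $T_p$ never increases $m^\alpha_p$. If it lies in $\bar T_p\setminus\bar T_{<p}$, it is therefore a coloop of $m^\alpha_p[\bar T_{<p},\bar T_p]$. So $\Lambda_{\alpha\beta}\neq0$ forces $\bar T_p\setminus\bar T_{<p}\subseteq T_p$ for all $p$, and then $\bar T_p\subseteq T_p$ by induction in $P$. If $\bar T=T$, then $\Lambda_{\alpha\beta}=\delta_{\alpha\beta}$. Thus $\Lambda$ is unitriangular.

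By Lemma~\ref{lem:realise} we may apply \eqref{eq:factor} to the $m^\alpha$. Hence $\Gamma=\Lambda\Phi\Lambda^{\mathsf T}$ is invertible, and the vector $(\langle m^\alpha,m\rangle)_\alpha$ equals $\Lambda\Phi\,u(m)$. Substituting in \eqref{eq:factor} gives
\[
\langle m,m'\rangle=\sum_{\alpha,\beta}\langle m,m^\alpha\rangle\,(\Gamma^{-1})_{\alpha\beta}\,\langle m^\beta,m'\rangle.
\]
The expansion now follows from \eqref{eq:bilinear}.

For the lower bound, weight each $W_\alpha$ so as to select $S^\alpha$, and let $W'_\beta$ be a copy of $W_\beta$ sharing only $X$ with the originals. The matrix $(Q(W_\alpha\circ W'_\beta))$ is $\Gamma$ with its rows and columns multiplied by non-zero scalars. It has rank $N_P(X)$, while an expansion with $s$ terms bounds its rank by $s$.
\end{proof}

\begin{remark}
Theorem~\ref{th:two} is the case in which $A$ is a direct sum. Every profile of $\bigoplus_eA_e$ has the form $m_p(U)=|U\cap T_p|$, which is $m^\alpha$ for the index $\alpha$ whose matroids $K_p$ have rank zero. The solution is $\eta_\alpha=\prod_e\eta_e(T\cap e)$ for these indices, and $\eta_\alpha=0$ for all others.
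\end{remark}

The lower bound above uses general weights. It persists for the ordinary Tutte and \BR polynomials.

\begin{corollary}\label{cor:count}
Let $|X|=k$, let $a,c,t\in\F\setminus\{0,1\}$, and let $b\in\F$.
\begin{enumerate}
\item[(i)] If $b(1+bc)\neq0$, the least number of terms in an expansion $Z(M\circ A;a,b,c)=\sum_iF_i(M)G_i(A)$ valid for all delta-matroids is $\sum_j\binom kj2^j(j+1)!$.
\item[(ii)] If $b(1+bt)\neq0$, the least number of terms in such an expansion of $Z(M\circ A;t,b)$ valid for all matroids is $\sum_j\binom kjj!$.
\end{enumerate}
The numbers are unchanged if the expansion is required only when $n_{M\circ A}(\emptyset)=0$.
\end{corollary}

\begin{proof}
For (i), take $P=\{1<2\}$. There are $\binom kj2^j$ choices of $T_2$ of size $j$, and each contributes $\sum_i\binom ji\,i!\,(j-i)!=(j+1)!$ to $N_P(X)$. This gives the upper bound.

For the lower bound, discard from $W_\alpha$ the classes of $X'$ missed by $S^\alpha_2$. This does not affect the profile. Each remaining class $e\notin X$ contains an element of $S^\alpha_2$. Name it $e^-$ if it lies in $S^\alpha_1$, and $e^+$ otherwise. The weights selecting $S^\alpha$ are then supported on the two states in \eqref{eq:brweights}, where they take the values $(1,0)$ or $(0,1)$.

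Ordinary edges have the values $(1,b)$. Now take the 2-sum at $e$ with the delta-matroid on $\{e,g,g'\}$ whose feasible sets are the three singletons. The empty subset of $\{g,g'\}$ has type $(e^-,e^-)$ and weight $1$. The other three subsets have type $(\emptyset,e^+)$ and weights $b$, $b$ and $b^2c$. By Theorem~\ref{th:two}, this 2-sum gives $e$ the values $(1,2b+b^2c)$.

These two pairs span $\F^2$, and $Q$ is linear in the weights at each class. So each weighted $W_\alpha$ acts, in every composition, as a fixed linear combination of delta-matroids with all $x_e=b$. Their nullity functions still vanish on $\s(X)$, so their compositions have $n(\emptyset)=0$. The matrix of the polynomials $Z$ of these compositions therefore has rank at least that of $\Gamma$.

For (ii), take $P$ to be a point. The same argument applies with the matroid $U_{1,3}$, which gives the values $(1,2b+b^2t)$.
\end{proof}

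For $k=1,2,3,4$ the numbers in (i) are $5,33,277,2849$, and those in (ii) are $2,5,16,65$. In particular Theorem~\ref{th:tutte} is optimal. We have not determined the least number of terms when the variable $d$ is retained.

\section{A comparison with composition by feasible sets}\label{sec:bc}

There is a second way to extend the 2-sum to delta-matroids $D,D'$ whose ground sets meet in a set $X$ of size $k$. Let $D\odot D'$ have the feasible sets $(F\cup F')\setminus X$, where $F$ and $F'$ are feasible and $F\cap X$, $F'\cap X$ are complementary in $X$. It is defined when such a pair exists. Up to complementing $D'$ on $X$, this is the composition of Bouchet and Cunningham \cite{BC}. We show that it admits no expansion of factorial size. The two families of delta-matroids in the proof are of the kind used by Funk, Mayhew and Noble \cite{FMN} to count delta-matroids.

\begin{proposition}
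Let $k\geq1$, $ab\neq0$ and $c\notin\{0,1\}$. The least number $s$ of terms in an expansion $Z(D\odot D';a,b,c)=\sum_iF_i(D)G_i(D')$ satisfies
\[
2^{2^{k-2}/k}-1\leq s\leq(k+2)^{2^{k+1}}.
\]
In particular $\log_2\log_2s=k+O(\log k)$.
\end{proposition}

\begin{proof}
Label the elements of $X$ by distinct vectors of $\mathbb Z_2^l$, where $2^l<2k$. Some family $\cC$ of at least $2^{k-2}/k$ odd subsets of $X$ has a common label sum. Any two of its members differ in at least four elements.

Let $y\notin X$. For $\mathcal A\subseteq\cC$, let the feasible sets of $D_{\mathcal A}$ be the even subsets of $X\cup y$ other than the sets $C\cup y$ with $C\in\mathcal A$. The exchange axiom is trivial when $|F\triangle F'|=2$. Otherwise there are two candidates $F\triangle\{x,z\}$ with $z\neq x$. They differ in two elements, so one is feasible.

For $\mathcal B\subseteq\cC$, the even subsets of $X$ together with $\mathcal B$ also form a delta-matroid. Indeed, an exchange can always reach an even set unless $|F\triangle F'|=1$, when it reaches $F'$. Let $D'_{\mathcal B}$ consist of the complements of these sets in $X$.

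In $D_{\mathcal A}\odot D'_{\mathcal B}$ the empty set is feasible, and $\{y\}$ is feasible exactly when $\mathcal B\not\subseteq\mathcal A$. So its polynomial is $1+bc$ if $\mathcal B\subseteq\mathcal A$, and $1+b$ otherwise. The matrix of these values is a constant matrix plus $b(c-1)$ times the invertible inclusion matrix. Its rank is at least $2^{|\cC|}-1$, which proves the lower bound.

For the upper bound, let $S=B^+\cup C^-$ miss $X$. For $Y\subseteq X$, let $\delta_Y(S)$ be the least value of $|B\setminus F|+|C\cap F|$ over feasible $F$ with $F\cap X=Y$, or $\infty$ if there is no such $F$. Then
\[
n_{D\odot D'}(S\cup S')=\min_Y\bigl(\delta_Y(S)+\delta'_{X\setminus Y}(S')\bigr).
\]
Starting from a feasible set attaining $n_D(S)$, at most $k$ exchanges produce any attainable trace $Y$, and each changes at most one element outside $X$. Hence $\delta_Y(S)-n_D(S)\in\{0,\dots,k,\infty\}$. Sorting the states $(S_1,S_2)$ of $D$ by these $2^{k+1}$ differences gives an expansion of the stated size.
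\end{proof}

\end{document}
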